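\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Green's function estimates for a 2d singularly perturbed
convection-diffusion problem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franz and Kopteva obtained sharp $L_1$ bounds for the first- and second-order
derivatives of the Green's function of a convection-dominated problem in the
unit square. We give a short, self-contained proof of all these bounds,
including the one for the mixed derivative. The coefficients are frozen in the
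crosswind variable only. The frozen Green's function is then the time integral
of a product of two one-dimensional heat kernels. Its residual is of order
$\eps^{1/2}$ in $L_1$, where $\eps$ is the diffusion parameter, so the passage
to the original operator is a simple perturbation argument. Neumann conditions
on the characteristic boundaries are covered by the same proof.
\end{abstract}

\section{Introduction}

Let $\Omega=(0,1)^2$ and $\eps\in(0,1]$, and consider the
convection-diffusion problem
\begin{equation}\label{eq:Lu}
  Lu:=-\eps(u_{xx}+u_{yy})-(au)_x+bu=f\quad\mbox{in }\Omega,
  \qquad u=0\quad\mbox{on }\pt\Omega .
\end{equation}
The coefficients $a,b\in C^\infty(\bar\Omega)$ are required to satisfy, with a
constant $\alpha$,
\begin{equation}\label{assmns}
  a\ge\alpha>0,\qquad b\ge0,\qquad b-a_x\ge0\qquad\mbox{in }\bar\Omega .
\end{equation}
For small $\eps$, the Green's function of \eqref{eq:Lu} has a logarithmic peak
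at its pole, a wake of width about $\eps^{1/2}$, and a boundary layer of width
about $\eps$ where the wake leaves the domain.

Franz and Kopteva \cite{FK12} bounded the derivatives of this function in
$L_1$, with explicit dependence on $\eps$. They added the mixed second-order
derivative and Neumann conditions in \cite{FK22}, and treated the unit cube in
\cite{FK3d}. Lower bounds are given in \cite{FKsharp}. These estimates
underlie the maximum-norm a posteriori error analysis of Demlow, Franz and
Kopteva \cite{DFK}. For earlier bounds on the Green's function itself, see
D\"orfler \cite{Dorf99} and Andreev \cite{And03}.

The only proofs of the derivative bounds that we know are those in
\cite{FK12,FK22,FK3d}. They freeze the coefficients at a point. In two
dimensions this leads to a fundamental solution in terms of Bessel functions,
whose derivatives are computed and estimated region by region. A second series
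of estimates handles its exponentially weighted images in the boundary. Two
approximate Green's functions are needed, one for $L$ and one for its adjoint.
The residual of the latter is bounded in $L_1$ only by a constant, and the
argument is closed by a pair of coupled inequalities.

Our purpose is to reprove the main theorem of \cite{FK22} with much less work.
We freeze the coefficients \emph{only across the flow}. This has three effects.
\begin{itemize}
\item The frozen operator is separable, so its Green's function is a time
integral of a product of one-dimensional heat kernels. The boundary conditions
at both ends of the flow are built in, and no formula for the streamwise kernel
is required.
\item The freezing error is proportional to the width of the wake. The residual
is therefore $\mathcal O(\eps^{1/2})$ in $L_1$ and can be absorbed.
\item One approximate Green's function suffices, provided that the derivative
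with respect to the pole is obtained by a translation argument.
\end{itemize}
No $\eps$-uniform estimate is quoted from elsewhere. We rely only on the $L_q$
theory of the Laplacian, the maximum principle, and the existence of
one-dimensional heat kernels.

Several ingredients are not ours. The parametrix strategy and the reflection in
the characteristic boundaries are used in \cite{FK12,FK22}. So is the idea of
differentiating the equation for the remainder across the flow. Inequality
\eqref{first_order} below plays the role of the one-dimensional estimate of
Andreev \cite{And02} that is invoked there. Writing a Green's function as the
time integral of a heat kernel, and splitting that integral dyadically, are
standard devices.

Section~\ref{sec:def} contains the statement of the theorem. In
Section~\ref{sec:cyl} the square is replaced by a cylinder. The approximate
Green's function is constructed and estimated in Section~\ref{sec:approx}, and
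the theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:general}
deals with extensions.
\smallskip

\textit{Notation.} The letters $C$ and $c$ stand for positive constants that
depend only on $a$, $b$ and $\alpha$; they may change from line to line. We set
$\Lambda:=1+|\ln\eps|$. The norms of $L_1(D)$ and $W^{m,1}(D)$ are written
$\|\cdot\|_{1\,;D}$ and $\|\cdot\|_{m,1\,;D}$, and $D$ is omitted when it is
the cylinder $Q$ of Section~\ref{sec:cyl}. The open disc with centre $(x',y')$
and radius $\rho$ is $B(x',y';\rho)$. The operators $\nabla$ and $\Delta$ act
in the variables $(\xi,\eta)$.

\section{The Green's function. Main result}\label{sec:def}

Denote by $\delta_P$ the Dirac measure at $P$. For $(x,y)\in\Omega$, the
Green's function $G=G(x,y;\xi,\eta)$ of \eqref{eq:Lu} solves
\begin{equation}\label{eq:Green}
  L^*G:=-\eps\Delta G+a(\xi,\eta)\,G_\xi+b(\xi,\eta)\,G=\delta_{(x,y)}
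  \quad\mbox{in }\Omega,\qquad G=0\quad\mbox{on }\pt\Omega .
\end{equation}
It is continuous on $\bar\Omega\setminus\{(x,y)\}$, and by the maximum
principle these properties determine it. It is smooth in all four variables at
distinct interior points.

\begin{thm}[{Franz and Kopteva \cite[Theorem~2.3]{FK22}}]\label{thm:main}
Assume \eqref{assmns}, and let $\eps\in(0,1]$, $(x,y)\in\Omega$,
$(x',y')\in\bar\Omega$ and $\rho>0$. Put
$\Omega_\rho:=\Omega\setminus B(x,y;\rho)$. Then $G=G(x,y;\cdot)$ satisfies
\begin{subequations}\label{main}
\begin{align}
 \|\pt_\xi G\|_{1\,;\Omega}&\le C(1+|\ln\eps|),\label{G_xi}\\
 \|\pt_\eta G\|_{1\,;\Omega}+\|\pt_y G\|_{1\,;\Omega}
   &\le C\eps^{-1/2},\label{G_eta}\\
 \|G\|_{1,1\,;\Omega\cap B(x',y';\rho)}&\le C\eps^{-1}\rho,\label{G_ball}\\
 \|\pt^2_\xi G\|_{1\,;\Omega_\rho}
   &\le C\eps^{-1}\ln(2+\eps/\rho),\label{G_xixi}\\
 \|\pt^2_{\xi\eta}G\|_{1\,;\Omega_\rho}
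   &\le C\eps^{-1}\ln(2+\eps/\rho),\label{G_xieta}\\
 \|\pt^2_\eta G\|_{1\,;\Omega_\rho}
   &\le C\eps^{-1}\bigl(\ln(2+\eps/\rho)+|\ln\eps|\bigr).\label{G_etaeta}
\end{align}
\end{subequations}
\end{thm}

\section{Green's function in a cylinder}\label{sec:cyl}

Let $\T:=\R/2\Z$ and $Q:=(0,1)\times\T$. Extend $a$ and $b$ to even
$2$-periodic functions of $\eta$. The extensions are Lipschitz on $\bar Q$ and
smooth in $\xi$, and they satisfy \eqref{assmns}.

We use the classical fact that, for $1<q<\infty$, the maps
\begin{equation}\label{Laplace}
  \Delta:W^{1,q}_0(Q)\to W^{-1,q}(Q),\qquad
  \Delta:W^{2,q}(Q)\cap W^{1,q}_0(Q)\to L_q(Q)
\end{equation}
are isomorphisms. (After an odd reflection in $\xi$, this is the $L_q$
boundedness of the Riesz transforms on $\T^2$; see \cite[Chapter~VII]{SW}.)
Set $X:=W_0^{1,3/2}(Q)$. The next lemma is purely qualitative: it says nothing
about the limit $\eps\to0$.

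\begin{lem}\label{lem:cyl}
For each $P\in Q$ there is a unique $\cG_P\in X$ with $L^*\cG_P=\delta_P$.
The quantities
\[
  \cK_0:=\sup_{P\in Q}\|\cG_P\|_1,\qquad \cK_1:=\sup_{P\in Q}\|\cG_P\|_{1,1}
\]
are bounded as $\eps$ ranges over any compact subset of $(0,1]$. If $z\in X$
and $L^*z\in L_1(Q)$, then
\begin{equation}\label{stab}
  \|z\|_1\le \cK_0\,\|L^*z\|_1,\qquad \|z\|_{1,1}\le \cK_1\,\|L^*z\|_1 .
\end{equation}
\end{lem}

\begin{proof}
The operator $L^*:X\to W^{-1,3/2}(Q)$ is a compact perturbation of the
isomorphism $-\eps\Delta$. If $L^*z=0$, then $z\in W^{2,3/2}(Q)\subset
W^{1,2}(Q)$ by \eqref{Laplace}, and
\[
  0=\iint_Q zL^*z=\iint_Q\bigl(\eps|\nabla z|^2+(b-\tfrac12a_\xi)z^2\bigr).
\]
Since $b-\frac12a_\xi\ge0$ by \eqref{assmns}, we get $z=0$. Hence $L^*$ is an
isomorphism, and its inverse depends continuously on $\eps$. As
$W^{1,3}(Q)\subset C^{0,1/3}(\bar Q)$, the map $P\mapsto\delta_P$ is bounded
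and continuous into $W^{-1,3/2}(Q)$. This proves the first two assertions.
Finally, if $L^*z=g\in L_1(Q)$, then $g=\int_Q g(P)\,\delta_P\,dP$. So
$z=\int_Q g(P)\,\cG_P\,dP$, which gives \eqref{stab}.
\end{proof}

Away from $P$, the function $\cG_P$ belongs to $W^{2,3/2}$ and so is
continuous. By uniqueness, $\cG_{(x,-y)}(\xi,\eta)=\cG_{(x,y)}(\xi,-\eta)$.
Thus $\cG_{(x,y)}-\cG_{(x,-y)}$ is odd and $2$-periodic in $\eta$, and vanishes
at $\eta=0,1$. It follows that
\begin{equation}\label{images}
  G(x,y;\cdot)=\cG_{(x,y)}-\cG_{(x,-y)}\qquad\mbox{in }\Omega .
\end{equation}

\section{Approximation $\bar G$ for the Green's function}\label{sec:approx}

Fix $P=(x,y)\in Q$. Let $d$ be the distance from $\eta$ to $y$ in $\T$, and let
$r:=((\xi-x)^2+d^2)^{1/2}$. Put $a_0(\xi):=a(\xi,y)$ and $b_0(\xi):=b(\xi,y)$,
and define
\[
  A:=-\eps\pt_\xi^2+a_0(\xi)\,\pt_\xi+b_0(\xi),\qquad
  \bar L^*:=A-\eps\pt_\eta^2 .
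\]

\subsection{Two heat kernels and the definition of $\bar G$}

The heat kernel of $\pt_t-\eps\pt_\eta^2$ on $\T$ with pole $y$ is
\[
  k(t,\eta):=\sum_{\zeta\in\,\eta-y+2\Z}(4\pi\eps t)^{-1/2}\,e^{-\zeta^2/(4\eps t)} .
\]
Applied to one term, $\pt_t^n\pt_\eta^j$ gives a function bounded by
$Ct^{-n}(\eps t)^{-(j+1)/2}e^{-|\zeta|/\sqrt{\eps t}}$. As $d=\min|\zeta|$, we
have, for $i,j,n\in\{0,1,2\}$,
\begin{subequations}
\begin{align}
  |\pt_t^n\pt_\eta^jk|&\le Ct^{-n}(\eps t)^{-(j+1)/2}\,e^{-d/\sqrt{\eps t}}
     &&\mbox{if }\eps t\le1,\label{k_point}\\
  \int_\T d^{\,i}\,|\pt_t^n\pt_\eta^jk|\,d\eta&\le Ct^{-n}(\eps t)^{(i-j)/2}
     &&\mbox{for all }t>0.\label{k_int}
\end{align}
\end{subequations}

Let $p(t,\xi)$ be the Dirichlet heat kernel of the regular Sturm--Liouville
operator $A$ with pole $x$ (see, e.g., \cite[Chapter~3]{Friedman}):
\[
  p_t+Ap=0,\qquad p(t,0)=p(t,1)=0,\qquad p(0+,\cdot)=\delta_x .
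\]
It is nonnegative and smooth on $(0,\infty)\times[0,1]$. For fixed $\eps$, it
decays exponentially as $t\to\infty$, together with its derivatives. We shall
need $\eps$-uniform bounds for its mass and its outflux,
\[
  m(t):=\int_0^1p(t,\xi)\,d\xi,\qquad \theta(t):=-\eps\,p_\xi(t,1)\ge0 .
\]

\begin{lem}\label{lem:mass}
We have $m(t)\le2e^{-\alpha t/2}$ and
$\int_0^\infty e^{\alpha t/2}\,\theta(t)\,dt\le2$.
\end{lem}

\begin{proof}
Let $\mu(t):=\int_0^1(2-\xi)\,p\,d\xi$, so that $m\le\mu\le2m$ and
$\mu(0+)\le2$. Write $p_t=\eps p_{\xi\xi}-(a_0p)_\xi-(b_0-a_0')p$ and integrate
by parts. Since $b_0-a_0'\ge0$ and $p_\xi(t,0)\ge0$,
\[
  \mu'\le\eps p_\xi(t,1)-2\eps p_\xi(t,0)-\int_0^1a_0\,p\,d\xi
      \le-\theta-\tfrac12\alpha\mu .
\]
Multiply by $e^{\alpha t/2}$ and integrate in $t$.
\end{proof}

Now define
\[
  \bar G(\xi,\eta):=\int_0^\infty p(t,\xi)\,k(t,\eta)\,dt .
\]
The product $pk$ satisfies $\bar L^*(pk)=-(pk)_t$. It tends to $\delta_P$ as
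$t\to0$ and to zero as $t\to\infty$. Hence $\bar L^*\bar G=\delta_P$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and
$\chi=0$ on $[1,\infty)$. We split $\bar G=N+F$ into a near part and a far
part,
\[
  N:=\int_0^\infty\chi(t/\eps)\,p\,k\,dt,\qquad
  F:=\int_0^\infty\bigl(1-\chi(t/\eps)\bigr)\,p\,k\,dt .
\]
Both are estimated by means of one identity. Let $\phi(t)$ be smooth, bounded
together with its derivatives, and zero near $t=0$. Set
$T\phi:=\int_0^\infty\phi(t)\,p(t,\cdot)\,dt$. Then $T\phi$ is smooth on
$[0,1]$, and an integration by parts in $t$ gives
\begin{equation}\label{T}
  A(T\phi)=T(\phi'),\qquad T\phi(0)=T\phi(1)=0 .
\end{equation}

\subsection{Bounds for the near part $N$}

\begin{lem}\label{lem:N}
The function $N$ belongs to $X\cap C^2(\bar Q\setminus\{P\})$, and
\begin{equation}\label{N_point}
  \eps^{-1}|N|+|\nabla N|+r\,|\nabla^2N|\le C(\eps r)^{-1}e^{-cr/\eps}.
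\end{equation}
Consequently,
\begin{equation}\label{N_int}
  \|N\|_1+\|r\nabla N\|_1\le C\eps,\qquad
  \|\nabla N\|_1+\|r\nabla^2N\|_1\le C .
\end{equation}
\end{lem}

\begin{proof}
Let $\tau$ run through $\eps,\eps/4,\eps/16,\dots$, and put
$\ell:=\sqrt{\eps\tau}$, so that $\tau\le\ell\le\eps$. The function
$\psi_\tau(t):=\chi(t/\tau)-\chi(4t/\tau)$ is supported in $[\tau/8,\tau]$, and
$N=\sum_\tau N_\tau$ with $N_\tau:=\int_0^\infty\psi_\tau\,p\,k\,dt$.

(i) The Laplace transform $\Gamma:=\int_0^\infty e^{-t/\tau}p\,dt$ solves
$(A+\tau^{-1})\Gamma=\delta_x$ and vanishes at $\xi=0,1$. Let
$\gamma:=(1+\max a)^{-1}$ and
$\beta(\xi):=\ell\,(2\gamma\eps)^{-1}e^{-\gamma|\xi-x|/\ell}$. Since
$\ell\ge\tau$ and $b_0\ge0$,
\[
  (A+\tau^{-1})\beta\ge\delta_x+\tau^{-1}(1-\gamma^2-\gamma\max a)\,\beta
  \ge\delta_x .
\]
The maximum principle gives $\Gamma\le\beta$, and therefore
\begin{equation}\label{barrier}
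  \int_0^\tau p(t,\xi)\,dt\le e\,\Gamma(\xi)
  \le C\eps^{-1}\ell\,e^{-\gamma|\xi-x|/\ell}.
\end{equation}

(ii) Fix $\eta$ and $j\le2$. Then $u:=\pt_\eta^jN_\tau(\cdot,\eta)$ equals
$T\phi$ with $\phi=\psi_\tau\,\pt_\eta^jk$. By \eqref{k_point},
$|\phi|+\tau|\phi'|\le C\ell^{-j-1}e^{-d/\ell}$. So \eqref{T} and
\eqref{barrier} yield
\[
  |u|+\tau|Au|\le C\eps^{-1}\ell^{-j}\,e^{-\gamma r/\ell}.
\]
On any interval $\omega\subset[0,1]$ of length $\ell$ we have
\[
  \max_\omega\bigl(\ell|u'|+\ell^2|u''|\bigr)
  \le C\max_\omega\bigl(|u|+\tau|Au|\bigr).
\]
Indeed, in the variable $\xi/\ell$ the interval has unit length, and $\tau A$
becomes $-\pt^2+(\ell/\eps)a_0\pt+\tau b_0$, whose coefficients are bounded.
The mean value theorem controls the first derivative at one point, Gronwall's
inequality controls it everywhere, and the equation then controls the second
derivative. As $r$ varies by at most $\ell$ on $\omega$, we conclude that
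\begin{equation}\label{N_tau}
  |\pt_\xi^i\pt_\eta^jN_\tau|\le C\eps^{-1}\ell^{-i-j}\,e^{-\gamma r/\ell}
  \qquad\mbox{for }i,j\le2 .
\end{equation}

(iii) The lengths $\ell=\eps,\eps/2,\eps/4,\dots$ form a geometric sequence, so
\[
  \sum_\ell\ell^{-s}e^{-\gamma r/\ell}
  \le e^{-\gamma r/(2\eps)}\sum_\ell\ell^{-s}e^{-\gamma r/(2\ell)}
  \le Cr^{-s}e^{-\gamma r/(2\eps)}\qquad\mbox{for }s=1,2 .
\]
Summing \eqref{N_tau}, and using $1\le\eps/\ell$ when $i=j=0$, we obtain
\eqref{N_point}. By \eqref{N_tau}, the series $\sum N_\tau$ converges in $X$,
and locally in $C^2$ away from $P$. Integrating \eqref{N_point} in polar
coordinates gives \eqref{N_int}.
\end{proof}

\subsection{Bounds for the far part $F$}

\begin{lem}\label{lem:F}
The function $F$ is smooth on $\bar Q$, vanishes at $\xi=0,1$, and satisfies
\begin{align*}
  \|d\,F\|_1+\|d\,F_\xi\|_1&\le C\eps^{1/2},&
  \|F\|_1+\|d\,F_\eta\|_1&\le C,\\
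  \|F_\xi\|_1+\|d\,F_{\xi\eta}\|_1&\le C\Lambda,&
  \|F_\eta\|_1&\le C\eps^{-1/2},\\
  \|F_{\xi\xi}\|_1+\|F_{\xi\eta}\|_1&\le C\eps^{-1},&
  \|F_{\eta\eta}\|_1&\le C\eps^{-1}\Lambda .
\end{align*}
\end{lem}

\begin{proof}
The first two assertions are clear from the definition.

(i) In this step $\|\cdot\|$ is the norm of $L_1(0,1)$. For $z\in C^1[0,1]$,
multiply $-\eps z'+a_0z$ by $\operatorname{sign}z$ and integrate. This gives
\begin{equation}\label{first_order}
  \alpha\|z\|\le\|-\eps z'+a_0z\|+\eps|z(1)| .
\end{equation}
We claim that $u=T\phi$ satisfies
\begin{subequations}\label{u_bounds}
\begin{align}
  \|u\|&\le\int_0^\infty|\phi|\,m\,dt,\label{u0}\\
  \|u'\|&\le C\int_0^\infty\bigl[(|\phi|+|\phi'|)\,m+|\phi|\,\theta\bigr]dt,
    \label{u1}\\
  \|u''\|&\le C\int_0^\infty\bigl[(|\phi|+|\phi'|+|\phi''|)\,m
     +(\eps^{-1}|\phi|+|\phi'|)\,\theta\bigr]dt.\label{u2}
\end{align}
\end{subequations}
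The first bound holds because $p\ge0$. By \eqref{T},
\begin{equation}\label{u_eq}
  -\eps u''+a_0u'=T(\phi')-b_0u,\qquad
  \eps u'(1)=-\int_0^\infty\phi\,\theta\,dt .
\end{equation}
So \eqref{u1} follows from \eqref{first_order} with $z=u'$ and \eqref{u0}. Next,
differentiate the equation in \eqref{u_eq}, and also evaluate it at $\xi=1$:
\[
  -\eps u'''+a_0u''=\bigl(T(\phi')\bigr)'-(a_0'+b_0)\,u'-b_0'\,u,\qquad
  \eps u''(1)=a_0(1)\,u'(1).
\]
Now \eqref{u2} follows from \eqref{first_order} with $z=u''$, together with
\eqref{u0} and with \eqref{u1} applied to both $\phi$ and $\phi'$.

(ii) For fixed $\eta$, we have $d^{\,i}\pt_\eta^jF(\cdot,\eta)=T\phi$ with
$\phi=(1-\chi(t/\eps))\,d^{\,i}\pt_\eta^jk$. This $\phi$ vanishes for
$t\le\eps/2$. By \eqref{k_int},
\[
  \int_\T|\pt_t^n\phi|\,d\eta\le Ct^{-n}(\eps t)^{-s},
  \qquad\mbox{where }s:=\tfrac12(j-i).
\]
Put $I_s:=\int_{\eps/2}^\infty t^{-s}m\,dt$ and
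$J_s:=\int_{\eps/2}^\infty t^{-s}\theta\,dt$. Integrating \eqref{u_bounds} over
$\eta$, we get
\begin{gather*}
  \|d^{\,i}\pt_\eta^jF\|_1\le C\eps^{-s}I_s,\qquad
  \|d^{\,i}\pt_\eta^jF_\xi\|_1\le C\eps^{-s}(I_s+I_{s+1}+J_s),\\
  \|F_{\xi\xi}\|_1\le C(I_0+I_1+I_2+\eps^{-1}J_0+J_1).
\end{gather*}
Lemma~\ref{lem:mass} shows that
\[
  I_s\le C\begin{cases}1,&s<1,\\ \Lambda,&s=1,\\ \eps^{1-s},&s>1,\end{cases}
  \qquad\qquad J_s\le C\eps^{-\max\{s,0\}} .
\]
Taking $(i,j)=(1,0),(0,0),(1,1),(0,1),(0,2)$ gives all the stated bounds.
\end{proof}

\section{The original problem. Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $P=(x,y)\in Q$, the remainder $v:=\cG_P-\bar G$ belongs to $X$ and solves
\begin{equation}\label{v_eq}
  L^*v=h:=(a_0-a)\,\bar G_\xi+(b_0-b)\,\bar G .
\end{equation}
Since $|a_0-a|+|b_0-b|\le Cd$,
\[
  |h|\le Cd\,\bigl(|\bar G_\xi|+|\bar G|\bigr),\qquad
  |h_\eta|\le C\bigl(|\bar G_\xi|+|\bar G|\bigr)
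     +Cd\,\bigl(|\bar G_{\xi\eta}|+|\bar G_\eta|\bigr).
\]
Here $h$ is Lipschitz in $\eta$ for each $\xi\ne x$, so $h_\eta$ is its weak
derivative. As $d\le r$, the bounds \eqref{N_int} and Lemma~\ref{lem:F} imply
\begin{equation}\label{h_bounds}
  \|h\|_1\le C\eps^{1/2},\qquad \|h_\eta\|_1\le C\Lambda,\qquad
  \|\bar G\|_{1,1}\le C\eps^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{Absorption.} By \eqref{stab}, \eqref{v_eq} and \eqref{h_bounds},
\[
  \|\cG_P\|_{1,1}\le\|\bar G\|_{1,1}+\cK_1\|h\|_1
  \le C\eps^{-1/2}+C\eps^{1/2}\cK_1 .
\]
Take the supremum over $P$ and recall that $\cK_1$ is finite. For $\eps\le c_*$,
with $c_*$ a small constant, the last term can be absorbed. For
$\eps\in[c_*,1]$, Lemma~\ref{lem:cyl} gives $\cK_1\le C$. In both cases
\begin{equation}\label{K1}
  \cK_1\le C\eps^{-1/2}.
\end{equation}

(ii) \emph{The remainder.} We now have $\|v\|_{1,1}\le\cK_1\|h\|_1\le C$. As
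$\bar G\in X$, we have $h\in L_{3/2}(Q)$, so $v\in W^{2,3/2}(Q)$ by
\eqref{Laplace}. The tangential derivative $v_\eta$ therefore belongs to $X$,
and $L^*v_\eta=h_\eta-a_\eta v_\xi-b_\eta v$. Another application of
\eqref{stab} gives
\[
  \|v_\eta\|_{1,1}\le C\cK_1\Lambda\le C\eps^{-1/2}\Lambda\le C\eps^{-1}.
\]
The equation $\eps v_{\xi\xi}=-\eps v_{\eta\eta}+av_\xi+bv-h$ then shows that
$\|v_{\xi\xi}\|_1\le C\eps^{-1}$. Combining these bounds with
Lemma~\ref{lem:F}, we find that $\cG_P=N+W$, where $W:=F+v$ satisfies
\begin{equation}\label{W}
\begin{gathered}
  \|W\|_1\le C,\qquad \|W_\xi\|_1\le C\Lambda,\qquad
  \|W_\eta\|_1\le C\eps^{-1/2},\\
  \|W_{\xi\xi}\|_1+\|W_{\xi\eta}\|_1\le C\eps^{-1},\qquad
  \|W_{\eta\eta}\|_1\le C\eps^{-1}\Lambda .
\end{gathered}
\end{equation}
Together with \eqref{N_int}, this also gives $\cK_0\le C$.

(iii) \emph{Derivatives in $\xi$ and $\eta$.} Let $(x,y)\in\Omega$. By
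\eqref{images}, it is enough to prove these bounds for $\cG_P$ with
$P=(x,\pm y)$. The bound \eqref{G_xi} and the first half of \eqref{G_eta} are
immediate from \eqref{N_int} and \eqref{W}.

For $\eta,y\in[0,1]$, the distance in $\T$ from $\eta$ to either of $\pm y$ is
at least $|\eta-y|$. So $r\ge\rho$ in $\Omega_\rho$ for both poles, and
\eqref{N_point} yields
\[
  \|\nabla^2N\|_{1\,;\Omega_\rho}
  \le C\eps^{-1}\int_\rho^\infty r^{-1}e^{-cr/\eps}\,dr
  \le C\eps^{-1}\ln(2+\eps/\rho).
\]
Adding the second line of \eqref{W} proves \eqref{G_xixi}, \eqref{G_xieta} and
\eqref{G_etaeta}.

Next let $E:=\Omega\cap B(x',y';\rho)$. By \eqref{N_point},
\[
  \|N\|_{1,1\,;E}\le C\eps^{-1}\iint_Er^{-1}
  \le C\eps^{-1}\Bigl(\iint_{\{r<\rho\}}r^{-1}+\rho^{-1}|E|\Bigr)
  \le C\eps^{-1}\rho .
\]
The set $E$ lies in a vertical strip of width $2\rho$. Hence any
$z\in W^{1,1}(Q)$ satisfies
\[
  \|z\|_{1\,;E}\le2\rho\,\sup_\xi\int_\T|z|\,d\eta
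  \le2\rho\,\bigl(\|z\|_1+\|z_\xi\|_1\bigr).
\]
For $z=W$, $W_\xi$ and $W_\eta$, the right-hand side is at most
$C\eps^{-1}\rho$ by \eqref{W}. This proves \eqref{G_ball}.

(iv) \emph{The derivative in $y$.} For $(x,y)\in Q$ and $s\in\R$, let
$z(\xi,\eta):=\cG_{(x,y+s)}(\xi,\eta+s)$. This is the Green's function with pole
$(x,y)$ for the shifted coefficients $a^s(\xi,\eta):=a(\xi,\eta+s)$ and
$b^s(\xi,\eta):=b(\xi,\eta+s)$. Hence
\[
  L^*\bigl(z-\cG_{(x,y)}\bigr)=(a-a^s)\,z_\xi+(b-b^s)\,z ,
\]
and \eqref{stab} gives $\|z-\cG_{(x,y)}\|_1\le C|s|\,\cK_0\cK_1$. Also
$\|z-\cG_{(x,y+s)}\|_1\le|s|\,\cK_1$, because these two functions differ by a
translation. In view of \eqref{K1} and $\cK_0\le C$,
\[
  \|\cG_{(x,y+s)}-\cG_{(x,y)}\|_1\le C|s|\,\eps^{-1/2}.
\]
By \eqref{images}, a bound of the same form holds for
$\|G(x,y+s;\cdot)-G(x,y;\cdot)\|_{1\,;\Omega}$ whenever both poles lie in
$\Omega$. Divide by $|s|$ and let $s\to0$. Fatou's lemma gives the second half
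of \eqref{G_eta}.
\end{proof}

\section{Generalisations}\label{sec:general}

The Neumann version of the theorem, also due to Franz and Kopteva \cite{FK22},
needs no further estimates.

\begin{cor}
The bounds \eqref{main} remain true if, in \eqref{eq:Green}, the condition
$G=0$ on the sides $\eta=0,1$ is replaced by $\pt_\eta G=0$.
\end{cor}

\begin{proof}
The sum $\cG_{(x,y)}+\cG_{(x,-y)}$ is even and $2$-periodic in $\eta$, so its
normal derivative vanishes at $\eta=0,1$. Its restriction to $\Omega$ is thus
the required Green's function. In Section~\ref{sec:proof} the two terms were
estimated separately.
\end{proof}

For the box $(0,1)^n$, the corresponding construction is on
$Q=(0,1)\times\T^{n-1}$. The kernel $p$ is unchanged, $k$ becomes the heat
kernel of $\T^{n-1}$, the right-hand side of \eqref{N_tau} acquires the factor
$\ell^{2-n}$, and $X$ becomes $W_0^{1,q}(Q)$ with $1<q<n/(n-1)$. We do not
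carry out the details here. Like the proofs in \cite{FK12,FK22,FK3d}, our
argument needs a product domain with convection along one axis. It does not
settle the question, raised in \cite{DFK}, of similar bounds in general
domains.

\end{document}
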